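\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thmprime}{Theorem 1$'$}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbg}{\mathbb{G}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\vare}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Prob}{Prob}

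\begin{document}
\title[Super-approximation modulo admissible polynomials]{A short proof of super-approximation modulo admissible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>5$, and let $\Gamma$ be a finitely generated subgroup of $\GL_{n_0}(\bbf_p(t))$ whose Zariski-closure is connected, simply-connected, and absolutely almost simple. Under an assumption on the trace field, Longo and Salehi Golsefidy proved that the Cayley graphs of $\Gamma$ modulo square-free polynomials are expanders, provided that the degrees of the irreducible factors are distinct and have no small prime divisors. We give a short proof of this theorem, which needs neither the assumption on the trace field nor strong approximation.

The main simplification is in the product theorem for a direct product of many simple groups. We first make the marginals of an auxiliary random variable almost uniform. After that, one application of Schur orthogonality and Gluck's character bound replaces the induction over a hierarchy of subgroups.
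\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
Let $\Omega$ be a finite symmetric subset of a compact group $G$. Write $\Gamma$ for the group that it generates, $\overline{\Gamma}$ for the closure of $\Gamma$, and $\pcal_\Omega$ for the uniform probability measure on $\Omega$. Convolution with $\pcal_\Omega$ is a self-adjoint operator on the functions of mean zero in $L^2(\overline\Gamma)$. We denote its norm by $\lambda(\pcal_\Omega;G)$.

Call an integer $d$ {\em $c_0$-admissible} if $d>1$ and every prime divisor of $d$ is at least $c_0$. In particular $d\ge c_0$. Call a non-constant polynomial in $\bbf_p[t]$ {\em $c_0$-admissible} if it is square-free and the degrees of its irreducible factors are distinct $c_0$-admissible integers. Our goal is the following theorem.

\begin{thm}\label{t:main}
Let $p>5$ be a prime, let $r_0\in\bbf_p[t]$ be non-zero, and let $\Gamma$ be generated by a finite symmetric set $\Omega\subseteq\GL_{n_0}(\bbf_p[t,1/r_0])$. Assume that the Zariski-closure $\bbg$ of $\Gamma$ over $\bbf_p(t)$ is connected, simply-connected, and absolutely almost simple. Then there are a positive integer $c_0$ and a number $\lambda_0<1$ such that
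\[
\lambda\Big(\pcal_\Omega;\prod_i\GL_{n_0}(\bbf_p[t]/\langle\ell_i\rangle)\Big)\le\lambda_0
\]
for every finite or infinite sequence of irreducible polynomials $\ell_i\nmid r_0$ whose degrees are distinct and $c_0$-admissible.
\end{thm}

Let $\pi_f$ denote reduction modulo $f$. The usual relation between eigenvalues and edge expansion (see \cite{HLW}) gives the following reformulation.

\begin{thmprime}
Under the same assumptions there is $c_0$ such that the graphs ${\rm Cay}(\pi_f(\Gamma),\pi_f(\Omega))$, for $f$ a $c_0$-admissible polynomial coprime to $r_0$, form a family of expanders.
\end{thmprime}

These are the main results of Longo and Salehi Golsefidy \cite{LS}, who assume in addition that $\Tr(\Ad(\Gamma))$ generates the field $\bbf_p(t)$. We will not need that assumption.

\subsection{Related results prior to this work}
Uniform spectral gap in congruence quotients is known as {\em super-approximation}. The method used to prove it is due to Bourgain and Gamburd \cite{BG}. It rests on the product theorem of Helfgott \cite{Hel}, which Breuillard--Green--Tao \cite{BGT} and Pyber--Szab\'o \cite{PS} extended to all finite simple groups of Lie type of bounded rank. In characteristic zero, square-free moduli were treated by Bourgain--Gamburd--Sarnak \cite{BGS}, Varj\'u \cite{Var}, and Salehi Golsefidy--Varj\'u \cite{SGV}. In positive characteristic, Bradford \cite{Bra} treated subgroups of $\SL_2(\bbf_p[t])$ when the irreducible factors have prime degrees, and \cite{LS} proved the general statement by adapting \cite{Var,SGV}.

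Two more recent lines of work bear on parts of the problem. Becker and Breuillard \cite{BB1,BB2} prove anti-concentration estimates that are uniform in the generating set. They point out that their method gives expansion modulo prime ideals of prime degree, and that the case of all prime ideals is open. Golsefidy--Srinivas \cite{GS} and Sabatini \cite{Sab} deduce spectral gap for a product from spectral gap for its factors, when there are boundedly many factors of comparable logarithmic size. In Theorem~\ref{t:main} the number of factors is unbounded, and we know of no proof other than the one in \cite{LS}. None of the results in this paragraph is used below.

\subsection{Notation}
For a subset $A$ of a group, $A^m$ is the set of products of $m$ elements of $A$. A subset $A$ of a finite group is a {\em $K$-approximate subgroup} if it is symmetric, contains $1$, and $A^2$ is covered by at most $K$ left translates of $A$. Then $|A^m|\le K^m|A|$, and every homomorphic image of $A$ is a $K$-approximate subgroup.

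For a finitely supported measure $\nu$ on a group, $\nu^{(l)}$ is its $l$-th convolution power and $\wt\nu(g):=\nu(g^{-1})$. Norms of measures are taken with respect to the counting measure. For a unitary representation $\rho$ of dimension $d_\rho$ we put $\rho(\nu):=\sum_g\nu(g)\rho(g)$. On a finite group $G$, Plancherel's formula reads
\begin{equation}\label{e:plancherel}
|G|\,\|\nu\|_2^2=\sum_{\rho\text{ irreducible}}d_\rho\|\rho(\nu)\|_{\HS}^2 .
\end{equation}
Shannon entropy, with natural logarithms, is denoted by $\Ent$.

If $S=S_1\times\cdots\times S_n$ and $I\subseteq[1..n]$, then $S_I:=\prod_{i\in I}S_i$. The projection of $g\in S$ to $S_I$ is written $\pr_I(g)$ or $g_I$. The symbols $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ have their usual meaning. Implied constants never depend on $c_0$.

\subsection{Outline of proof and the key differences with the earlier proof}
The two halves of the proof meet in the following notion.

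\begin{definition}
A probability measure $\nu$ on $S=S_1\times\cdots\times S_n$ is {\em $\eta$-Diophantine} if
\[
\nu\{g\in S\mid g_i\in x_iH_i\text{ for all }i\in I\}\le|S_I|^{-\eta}
\]
for all $I\subseteq[1..n]$, all proper subgroups $H_i$ of $S_i$, and all $x_i\in S_i$.
\end{definition}

This property passes from $\nu$ to its projection to any $S_I$, and to $\sigma\ast\nu$ for any probability measure $\sigma$.

In Sections~\ref{s:LP} and~\ref{s:escape} we show that after $\deg f$ steps the random walk modulo $f$ is Diophantine. Subfield type subgroups are negligible because the degrees are admissible, as was observed in \cite{LS}. We bound their orders by looking at a single cyclic subgroup, so no descent of isogenies is needed. The remaining subgroups are lifted to $\Gamma$ by a determinant argument, as in \cite{SGV,LS}. To escape from the lifts we use Furstenberg's argument on invariant measures \cite{Fur} in place of ping-pong. This way of proving spectral gap goes back to Shalom \cite{Sha}; see the introduction of \cite{BB1}, where its uniformity in the subgroup is attributed to unpublished work of Hadari and Shalom. Since it applies to $\Omega$ itself, we never pass to a free subgroup.

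In Section~\ref{s:product} we prove the following statement about finite groups.

\begin{thm}\label{t:criterion}
For every irreducible root system $\Phi$ and every $\eta>0$ there are $\beta>0$ and $q_0$ with the following property. For $i\in[1..n]$ let $G_i=\bbg_i(\bbf_{q_i})$, where $q_i\ge q_0$ and $\bbg_i$ is a simply-connected, absolutely almost simple $\bbf_{q_i}$-group of absolute type $\Phi$. Assume that the groups $S_i:=G_i/Z(G_i)$ have distinct orders. Let $\nu$ be a symmetric probability measure on $G:=\prod_iG_i$ whose image in $\prod_iS_i$ is $\eta$-Diophantine. Then
\[
\|\rho(\nu)\|\le|G|^{-\beta}
\]
for every irreducible unitary representation $\rho$ of $G$ that is non-trivial on each $G_i$.
\end{thm}

The skeleton of the proof is Varj\'u's \cite[Section 3]{Var}. One views an approximate subgroup as a tree, makes its fibers grow by multiplying with random elements, and uses conjugates of an element with many trivial coordinates to treat the other factors. In \cite{Var,LS} the random elements are only known to avoid subgroups. Growth of the fibers then requires an induction over a hierarchy of subgroups and their intersections, and much of \cite{LS} is devoted to fitting the subfield type subgroups into that hierarchy.

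We apply the Bourgain--Gamburd argument to the random elements first, one factor at a time. This makes their marginals almost uniform, and then a short Fourier computation shows that every large fiber fills out its whole factor. No description of subgroups enters. Computer scientists will recognize this step as extraction from a block source with a reused seed (compare \cite{NZ}). Also, the homomorphism test of Blum, Luby and Rubinfeld \cite{BLR}, which we reprove, takes the place of Farah's theorem \cite{Far}.

Apart from standard facts on algebraic groups, we quote five results: the Landazuri--Seitz bound, Gluck's character bound, the product theorem for one simple group, a theorem of Larsen and Pink, and the weighted Balog--Szemer\'edi--Gowers lemma. Each is stated below. All but Gluck's bound are also inputs of \cite{LS}.

\section{A consequence of a theorem by Larsen and Pink}\label{s:LP}

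\subsection{Finite groups of Lie type}
Fix an irreducible root system $\Phi$. Let $\bbh$ be a simply-connected, absolutely almost simple $\bbf_q$-group of absolute type $\Phi$, and put $G:=\bbh(\bbf_q)$ and $S:=G/Z(G)$. We call $S$ a {\em simple group of type $\Phi$}. There is $\kappa=\kappa(\Phi)\in(0,1)$ such that the following statements hold once $q$ is large in terms of $\Phi$.

\begin{enumerate}
\item[(F1)] (See \cite[Section 24]{MT}.) The group $S$ is non-abelian and simple, $|G|\asymp q^{\dim\bbh}$, and $|Z(G)|\ll1$. The Sylow subgroups of $S$ for the defining characteristic have order $q^{|\Phi|/2}$. The map from $G$ to the $\bbf_q$-points of the adjoint quotient of $\bbh$ has kernel $Z(G)$, and its image is the commutator subgroup, which has index $O(1)$.
\item[(F2)] (Landazuri--Seitz \cite{LaS}.) Every non-trivial irreducible complex representation of $G$ has dimension at least $|G|^\kappa$. In particular, proper subgroups of $S$ have index at least $|S|^\kappa$.
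\item[(F3)] (Gluck \cite{Glu}.) If $\chi$ is a non-trivial irreducible character of $S$ and $g\ne1$, then $|\chi(g)|/\chi(1)\ll q^{-1/2}$. Hence $|\chi(g)|\le|S|^{-\kappa}\chi(1)$.
\item[(F4)] (Pyber--Szab\'o \cite{PS}, Breuillard--Green--Tao \cite{BGT}.) If $A$ generates $S$, then $A^3=S$ or $|A^3|\ge|A|^{1+\kappa}$.
\end{enumerate}

\subsection{General setting}\label{ss:setting}
Let $\Omega$, $\Gamma$ and $\bbg$ be as in Theorem~\ref{t:main}, and put $\mu:=\pcal_\Omega$. Let $\Phi$ be the absolute type of $\bbg$. Let $\wt\bbg_0$ and $\bbg_0$ be the split $\bbf_p$-groups of type $\Phi$ that are simply-connected and adjoint, respectively.

\begin{thm}[Larsen--Pink {\cite[Theorem 0.6]{LP}}]\label{t:LP}
There is a representation $\bbg_0\to\GL_N$ over $\bbf_p$ with the following property. Let $H$ be a finite subgroup of $\bbg_0(\overline\bbf_p)$ such that every $H$-stable subspace of $\overline\bbf_p^{\,N}$ is $\bbg_0(\overline\bbf_p)$-stable. Then there are $a\ge1$ and a model $\bbh$ of $\bbg_0\otimes\overline\bbf_p$ over $\bbf_{p^a}$ such that
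\begin{equation}\label{e:subfield}
[\bbh(\bbf_{p^a}),\bbh(\bbf_{p^a})]\subseteq H\subseteq\bbh(\bbf_{p^a}).
\end{equation}
\end{thm}

The property survives adding the adjoint representation as a summand. So we may regard $\bbg_0$ as a closed subgroup of $\GL_N$.

Let $\gcal$ be the schematic closure of $\bbg$ in $\GL_{n_0}$ over $\bbf_p[t,1/r_0]$. Choose a finite separable extension $L$ of $\bbf_p(t)$ and an isomorphism $\bbg\otimes L\simeq\wt\bbg_0\otimes L$. For a suitable non-zero multiple $r_1$ of $r_0$, it extends to an isomorphism $\gcal\otimes R\simeq\wt\bbg_0\otimes R$, where $R$ is the integral closure of $\bbf_p[t,1/r_1]$ in $L$. Composing with $\wt\bbg_0\to\bbg_0$ gives a homomorphism
\[
\phi:\Gamma\to\bbg_0(R)\subseteq\GL_N(R)
\]
whose image is Zariski-dense in $\bbg_0\otimes L$.

From now on $c_0>\deg r_1$, and $c_0$ is large enough for (F1)--(F4) to hold when $q\ge p^{c_0}$. Let $\ell$ be an irreducible polynomial of degree at least $c_0$. Put $k(\ell):=\bbf_p[t]/\langle\ell\rangle$, choose a prime $w_\ell$ of $R$ above $\ell$, and embed $R/w_\ell$ in $\overline\bbf_p$. The fiber of $\gcal$ at $\ell$ is a $k(\ell)$-form of $\wt\bbg_0$. We put
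\[
G_\ell:=\gcal(k(\ell))\supseteq\pi_\ell(\Gamma),\qquad S_\ell:=G_\ell/Z(G_\ell).
\]
By (F1) we can view $S_\ell$ as a subgroup of $\bbg_0(R/w_\ell)$. The image $\overline\pi_\ell(\gamma)\in S_\ell$ of $\gamma\in\Gamma$ is then the reduction of $\phi(\gamma)$ modulo $w_\ell$.

\subsection{The dichotomy of proper subgroups of $S_\ell$}
Let $D$ be the dimension of the linear span of $\bbg_0(\overline\bbf_p)$ in $\Mat_N(\overline\bbf_p)$. By Zariski-density, $D$ is also the dimension of the $L$-span of $\phi(\Gamma)$. Call a subgroup of $S_\ell$ {\em degenerate} if its span in $\Mat_N(\overline\bbf_p)$ has dimension less than $D$. The trivial subgroup is degenerate.

\begin{lem}\label{l:dichotomy}
There is a constant $M$, depending only on $\Omega$, such that the following holds for all large $c_0$. If $d:=\deg\ell$ is $c_0$-admissible, then every proper subgroup $H$ of $S_\ell$ is degenerate or has order at most $p^{Md/c_0}$.
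\end{lem}

\begin{proof}
Suppose that $H$ is not degenerate. Then $H$ and $\bbg_0(\overline\bbf_p)$ have the same span, hence the same stable subspaces, and so \eqref{e:subfield} holds. It is enough to prove $a\ll d/c_0$. As $d\ge c_0$, we may assume that $a$ is large enough for (F1) to apply. Then $H$ has index $O(1)$ in $\bbh(\bbf_{p^a})$, and $|H|\asymp p^{a\dim\bbg}$. Since $|S_\ell|\asymp p^{d\dim\bbg}$ and $d$ is large, (F2) shows that $a<d$. Thus $\gcd(a,d)$ is a proper divisor of $d$, and admissibility gives $\gcd(a,d)\le d/c_0$.

By Lang's theorem $\bbh$ is quasi-split, so it contains a one-dimensional split torus. Hence $H$ has an element whose order $m$ divides $p^a-1$ and satisfies $m\gg p^a$. This is a diagonalizable element of $\GL_N(R/w_\ell)$. Its eigenvalues have degree at most $N[L:\bbf_p(t)]$ over $k(\ell)$, so they lie in $\bbf_{p^{ed}}$, where $e:=(N[L:\bbf_p(t)])!$. Therefore $m$ divides
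\[
\gcd(p^a-1,p^{ed}-1)=p^{\gcd(a,ed)}-1 .
\]
We conclude that $a\le\gcd(a,ed)+O(1)\le ed/c_0+O(1)\ll d/c_0$.
\end{proof}

\section{Escaping from products of proper subgroups}\label{s:escape}

We keep the setting of Section~\ref{ss:setting}. In this section we prove the following.

\begin{prop}\label{p:escape}
There is $\eta>0$, depending only on $\Omega$, such that the following holds for all large $c_0$. Let $f$ be $c_0$-admissible. For each irreducible factor $\ell$ of $f$, let $H_\ell$ be a proper subgroup of $S_\ell$ and let $x_\ell\in S_\ell$. Then for all $l\ge\deg f$,
\[
\mu^{(l)}\{\gamma\in\Gamma\mid\overline\pi_\ell(\gamma)\in x_\ell H_\ell\text{ for all }\ell\mid f\}\le\prod_{\ell\mid f}|S_\ell|^{-\eta}.
\]
\end{prop}

\subsection{Escaping stabilizers of subspaces}
Let $\Gamma$ act on $\Mat_N(L)$ by left multiplication through $\phi$.

\begin{lem}\label{l:furstenberg}
There is $\theta\in(0,1)$ such that $\mu^{(l)}\{\gamma\mid\gamma W=W\}\le\theta^l$ for every $l\ge1$ and every subspace $W$ of $\Mat_N(L)$ that is not $\Gamma$-stable.
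\end{lem}

\begin{proof}
The group $\phi(\Gamma)$ is infinite, and its entries have poles only at the finitely many places of $L$ that do not come from primes of $R$. Only finitely many elements of $L$ have poles bounded by a given divisor. Hence $\phi(\Gamma)$ is unbounded over some completion $F$ of $L$.

{\bf Step 1.} (A representation without fixed vectors.) Let $E_0$ be the exterior algebra of the $F$-vector space $\Mat_N(F)$, let $E_1$ be its subspace of $\bbg_0$-fixed vectors, and put $E:=E_0/E_1$. If $x\in E_0$ is fixed modulo $E_1$, then $g\mapsto gx-x$ is a homomorphism from $\bbg_0$ to the vector group $E_1$, so it is trivial. Thus $E$ has no non-zero fixed vector.

If $W$ is not $\Gamma$-stable, the exterior product of a basis of $W$ is not in $E_1$. It therefore defines a point $x_W$ of the compact space $\bbp(E)$, and the stabilizer of $W$ fixes $x_W$.

{\bf Step 2.} (There is no invariant measure.) Suppose that $m$ is a $\Gamma$-invariant Borel probability measure on $\bbp(E)$. Choose a subspace $U$ of least dimension with $m(\bbp(U))>0$. The distinct $\Gamma$-translates of $\bbp(U)$ have equal measure and meet in null sets, so there are finitely many of them. Since $\bbg_0$ is connected and $\phi(\Gamma)$ is Zariski-dense, $U$ is $\bbg_0$-stable.

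By Step 1 the resulting homomorphism $\bbg_0\to\SL(U)$ is non-trivial. So its kernel is finite, and it is a finite morphism. The coordinates on $\bbg_0$ are thus integral over the ring generated by the matrix coefficients of $U$. It follows that $\Gamma$ has unbounded image in $\SL(U)$.

By compactness there are $\gamma_j\in\Gamma$ and scalars $z_j\to0$ such that $z_j\gamma_j|_U$ converges to a non-zero endomorphism $b$ of $U$. Its determinant is zero. By the minimality of $U$, almost every $x\in\bbp(U)$ lies outside $\bbp(\ker b)$, and for such $x$ we have $\gamma_jx\to bx$. By invariance and dominated convergence, the restriction of $m$ to $\bbp(U)$ is carried by $\bbp(bU)$. As $\dim bU<\dim U$, this is a contradiction.

{\bf Step 3.} (Spectral gap.) Let $T$ be the self-adjoint operator by which $\mu$ acts on the square-summable functions on the set $\bbp(E)$. Suppose that $\|T\|=1$. Then there are unit vectors $\xi_j$ with $|\langle T\xi_j,\xi_j\rangle|\to1$, and after taking absolute values we may assume $\xi_j\ge0$. For every $\omega\in\Omega$ we get
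\[
\|\omega\xi_j^2-\xi_j^2\|_1\le2\|\omega\xi_j-\xi_j\|_2\to0 .
\]
So any weak-$\ast$ limit point of the probability measures $\xi_j^2$ is $\Gamma$-invariant, contrary to Step 2. Hence $\|T\|\le\theta$ for some $\theta\in(0,1)$. If $\xi$ is the indicator function of $\{x_W\}$, the probability in the lemma is at most $\langle T^l\xi,\xi\rangle\le\theta^l$.
\end{proof}

\subsection{Small lifts: proof of Proposition~\ref{p:escape}}
Choose a non-zero effective divisor $P$ of $L$ that bounds the poles of the entries of $\phi(\Omega)$. Degrees of divisors are taken over $\bbf_p$. Put
\[
\alpha:=\frac1{3D^2\deg P},\qquad h:=\lfloor\alpha\deg f\rfloor .
\]
We take $c_0\ge1/\alpha$, so that $h\ge\alpha\deg f/2$.

Assume first that all the $H_\ell$ are degenerate. Let $\Lambda:=\bigcap_{\ell\mid f}\overline\pi_\ell^{-1}(H_\ell)$, and let $\Sigma$ be the set of elements of $\Lambda$ of word length at most $2h$. The $L$-spans of $\phi(\Sigma^j)$, $j\ge0$, form an increasing chain of spaces of dimension at most $D$, and the chain is constant as soon as two consecutive terms agree. So the $L$-algebra $\acal$ generated by $\phi(\Sigma)$ is spanned by $\phi(\Sigma^D)$.

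We claim that $\dim\acal<D$. If not, there are $\gamma_1,\dots,\gamma_D\in\Sigma^D$ such that the $D\times N^2$ matrix with rows $\phi(\gamma_j)$ has a non-zero $D\times D$ minor. The poles of this minor are bounded by $2hD^2P$, a divisor of degree less than $\deg f$. On the other hand, the minor vanishes at $w_\ell$ for every $\ell\mid f$, because $H_\ell$ is degenerate. So its divisor of zeros has degree at least $\deg f$. This is impossible, and the claim is proved.

The space $\acal$ contains $1$ and has dimension less than $D$, so it is not $\Gamma$-stable. It is stabilized by $\Sigma$. By the symmetry of $\mu$ and Lemma~\ref{l:furstenberg}, for every $\gamma\in\Gamma$ we have
\[
\mu^{(h)}(\gamma\Lambda)^2=\mu^{(h)}(\Lambda\gamma^{-1})\,\mu^{(h)}(\gamma\Lambda)\le\mu^{(2h)}(\Lambda)=\mu^{(2h)}(\Sigma)\le\theta^{2h}.
\]
Since $\mu^{(l)}$ is an average of left translates of $\mu^{(h)}$, it follows that $\mu^{(l)}(\gamma\Lambda)\le\theta^h$. The set in the proposition is either empty or a left coset of $\Lambda$, so its measure is at most $\theta^{\alpha\deg f/2}$.

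In general, Lemma~\ref{l:dichotomy} shows that $x_\ell H_\ell$ is a union of at most $p^{M\deg\ell/c_0}$ cosets of a degenerate subgroup, namely $H_\ell$ or $\{1\}$. So for large $c_0$ the measure in question is at most
\[
p^{M\deg f/c_0}\,\theta^{\alpha\deg f/2}\le\theta^{\alpha\deg f/4}.
\]
As $\prod_{\ell\mid f}|S_\ell|\le p^{n_0^2\deg f}$, we can take $\eta:=\alpha\log(1/\theta)/(4n_0^2\log p)$. \qed

\section{A product theorem without a hierarchy of subgroups}\label{s:product}

In this section we prove Theorem~\ref{t:criterion}. The root system $\Phi$ is fixed, and all constants may depend on it. Every simple group below is of type $\Phi$ and is large enough for (F1)--(F4). The main step is the following proposition.

\begin{prop}\label{p:product}
For all $\eta,\vare>0$ there is $C$ with the following property. Let $S=S_1\times\cdots\times S_n$, where the simple groups $S_i$ have distinct orders, all large in terms of $\eta$ and $\vare$. Let $\nu$ be an $\eta$-Diophantine measure on $S$, and let $A$ be a $K$-approximate subgroup of $S$ with $\nu(A)\ge1/K$. Then
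\[
|A|\ge K^{-C}|S|^{1-\vare}.
\]
\end{prop}

\subsection{The Bourgain--Gamburd argument}
We use the weighted Balog--Szemer\'edi--Gowers lemma in the following form (see \cite[Lemma 1.4.1]{Tao}; it originates in \cite{BG}). There is an absolute constant $C_0$ such that, if $K\ge2$ and $\nu$ is a symmetric probability measure on a finite group with $\|\nu\ast\nu\|_2>K^{-1}\|\nu\|_2$, then there are a $K^{C_0}$-approximate subgroup $A$ and an element $x$ with
\begin{equation}\label{e:BSG}
|A|\le K^{C_0}\|\nu\|_2^{-2}\quad\text{and}\quad\nu(xA)\ge K^{-C_0}.
\end{equation}
The next lemma is the standard argument of \cite{BG,SX}. We will apply it twice.

\begin{lem}\label{l:BG}
For every $\delta>0$ there is $\beta=\beta(\delta)>0$ such that the following holds for all finite groups $G$ of order large in terms of $\delta$. Let $\nu$ be a symmetric probability measure on $G$, and let $\rho$ be an irreducible unitary representation with $\|\rho(\nu)\|\ge|G|^{-\beta}$. Then there are a $|G|^\delta$-approximate subgroup $A$, an element $x\in G$, and $j\ge1$ such that
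\[
|A|\le|G|^{1+\delta}/d_\rho\quad\text{and}\quad\nu^{(j)}(xA)\ge|G|^{-\delta}.
\]
\end{lem}

\begin{proof}
Put $K:=|G|^{\delta/(2C_0)}$, $h:=\lceil C_0/\delta\rceil$, and $\beta:=2^{-h-2}\delta$. All the norms $\|\nu^{(j)}\|_2$ lie in $[|G|^{-1/2},1]$, and $K^{h+1}>|G|^{1/2}$. So for some $j\in\{1,2,4,\dots,2^h\}$ we have $\|\nu^{(2j)}\|_2>K^{-1}\|\nu^{(j)}\|_2$. Since $\rho(\nu)$ is self-adjoint, \eqref{e:plancherel} gives
\[
|G|\,\|\nu^{(j)}\|_2^2\ge d_\rho\|\rho(\nu)\|^{2j}\ge d_\rho|G|^{-\delta/2}.
\]
Now apply \eqref{e:BSG} to $\nu^{(j)}$.
\end{proof}

\subsection{Making the marginals almost uniform}
Call a random element $Y$ of $S_1\times\cdots\times S_n$ {\em balanced} if $\Prob(Y_i=y)\le2/|S_i|$ for all $i$ and all $y\in S_i$. Nothing is required of the joint distribution of the coordinates. We say that a set {\em carries} $Y$ if it contains all the values of $Y$.

\begin{lem}\label{l:onefactor}
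For every $\eta>0$ there is $m$ such that, if $S$ is a simple group of order large in terms of $\eta$ and $\nu$ is an $\eta$-Diophantine measure on $S$, then $\|(\wt\nu\ast\nu)^{(m)}\|_\infty\le2/|S|$.
\end{lem}

\begin{proof}
By iterating (F4) we find $k=k(\eta)$ such that $A^k=S$ for every generating set $A$ with $|A|\ge|S|^{\eta/2}$. Fix $\delta>0$ with $\delta\le\eta/2$ and $(k+1)\delta<\kappa$, and let $\beta:=\beta(\delta)$. The measure $\sigma:=\wt\nu\ast\nu$ is symmetric, and its convolution powers are $\eta$-Diophantine.

Suppose that $\|\rho(\sigma)\|\ge|S|^{-\beta}$ for a non-trivial irreducible $\rho$, and take $A$, $x$, $j$ from Lemma~\ref{l:BG}. Since $\sigma^{(j)}(xA)\ge|S|^{-\eta/2}$, the set $A$ lies in no proper subgroup, and $|A|\ge|S|^{\eta/2}$. Using (F2), we obtain the contradiction
\[
|S|=|A^k|\le|S|^{k\delta}|A|\le|S|^{1+(k+1)\delta-\kappa}<|S|.
\]
Hence convolution with $\sigma$ has norm at most $|S|^{-\beta}$ on functions of mean zero. For $m:=\lceil1/\beta\rceil$ it follows that $\sigma^{(m)}$ is within $1/|S|$ of the uniform measure in the $L^2$-norm, and therefore pointwise.
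\end{proof}

The choice of the set $J$ in the next proof follows \cite[Lemma 17]{Var}.

\begin{lem}\label{l:balanced}
For every $\eta>0$ there is $m$ with the following property. Let $\nu$ be an $\eta$-Diophantine measure on a product $S$ of simple groups of orders large in terms of $\eta$, and let $A$ be a symmetric set with $\nu(A)\ge1/K$. Then there is a set of indices $I$ such that $|S_I|\ge K^{-2/\eta}|S|$ and $\pr_I(A^m)$ carries a balanced random element of $S_I$.
\end{lem}

\begin{proof}
Consider the sets of indices $J$ for which there are cosets $x_jH_j$ of proper subgroups of $S_j$, $j\in J$, such that
\[
A':=\{g\in A\mid g_j\in x_jH_j\text{ for all }j\in J\}\quad\text{satisfies}\quad\nu(A')\ge K^{-1}|S_J|^{-\eta/2}.
\]
The empty set is one of them. Choose a maximal one, and let $I$ be its complement. Since $\nu(A')\le|S_J|^{-\eta}$, we have $|S_J|\le K^{2/\eta}$. Let $\nu'$ be $\nu$ conditioned on $A'$. By maximality, the marginal of $\nu'$ on $S_i$ is $(\eta/2)$-Diophantine for every $i\in I$. Let $m'$ be given by Lemma~\ref{l:onefactor} for $\eta/2$. Then $(\wt{\nu'}\ast\nu')^{(m')}$ is supported on $A^{2m'}$, and its projection to $S_I$ is the law of a balanced random element.
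\end{proof}

\subsection{Filling out the large fibers}
We begin with the computation that replaces the hierarchy of subgroups. Measures are regarded here as elements of the group algebra.

\begin{lem}\label{l:fourier}
Let $0<\tau\le\kappa$ and $s:=\lceil4/\tau\rceil$. Let $S$ be a simple group with $|S|\ge4^s$, and let $\sigma_1,\dots,\sigma_s$ be probability measures on $S$ with $\|\sigma_a\|_\infty\le|S|^{-\tau}$. If $y_1,\dots,y_s$ are independent balanced random elements of $S$, then the random measure $\sigma:=\sigma_1y_1\sigma_2y_2\cdots\sigma_sy_s$ satisfies
\[
\bbe\,\Ent(\sigma)\ge\log|S|-|S|^{-2}.
\]
\end{lem}

\begin{proof}
Let $\rho$ be a non-trivial irreducible representation with character $\chi$. Separating the term $g=1$ and using (F3), we get
\[
\frac{\|\rho(\sigma_a)\|_\HS^2}{d_\rho}=\sum_g(\wt\sigma_a\ast\sigma_a)(g)\frac{\chi(g)}{\chi(1)}\le\|\sigma_a\|_2^2+|S|^{-\kappa}\le2|S|^{-\tau}.
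\]
By Schur's lemma, for any matrices $Q$ and $Q'$ the average of $\|Q\rho(y)Q'\|_\HS^2$ over $y\in S$ equals $\|Q\|_\HS^2\|Q'\|_\HS^2/d_\rho$. The law of $(y_1,\dots,y_s)$ is at most $2^s$ times the uniform one. Hence
\[
\bbe\|\rho(\sigma)\|_\HS^2\le2^sd_\rho\prod_{a=1}^s\frac{\|\rho(\sigma_a)\|_\HS^2}{d_\rho}\le4^sd_\rho|S|^{-4}\le d_\rho|S|^{-3}.
\]
Since $\sum d_\rho^2=|S|$, formula \eqref{e:plancherel} gives $\bbe(|S|\|\sigma\|_2^2-1)\le|S|^{-2}$. Finally,
\[
\Ent(\sigma)\ge-\log\|\sigma\|_2^2\ge\log|S|-(|S|\|\sigma\|_2^2-1).\qedhere
\]
\end{proof}

The next lemma is a crude form of the regularization used in \cite{BGS,Var}.

\begin{lem}\label{l:tree}
Let $B$ be a non-empty subset of $S=S_1\times\cdots\times S_n$, and let $\tau>0$. There are $I\subseteq[1..n]$ and a random element $X$ of $B$ such that
\begin{enumerate}
\item $|B|\le2^n|S_I||S|^\tau$;
\item for $i\in I$, the law of $X_i$ conditioned on any value of $(X_1,\dots,X_{i-1})$ has all its atoms at most $|S_i|^{-\tau}$.
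\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Split $\pr_{[1..n-1]}(B)$ into the set $B'$ of points over which $B$ has at least $|S_n|^\tau$ elements, and the set $B''$ of the other points. Then $|B|\le|B'||S_n|+|B''||S_n|^\tau$.

If $|B|\le2|B'||S_n|$, apply the induction hypothesis to $B'$, add $n$ to $I$, and choose $X_n$ uniformly in the fiber of $B$ over $(X_1,\dots,X_{n-1})$. Otherwise $|B|\le2|B''||S_n|^\tau$. In that case apply the induction hypothesis to $B''$, keep $I$, and choose $X_n$ in the fiber in any way.
\end{proof}

\begin{lem}\label{l:onto}
Let $0<\tau\le\kappa$ and $s:=\lceil4/\tau\rceil$. Let $S$ be a product of simple groups $S_1,\dots,S_n$ of distinct orders, each at least $4^s$. If $B\subseteq S$ carries a balanced random element $Y$, then there is $I\subseteq[1..n]$ with
\[
|B|\le|S_I||S|^{2\tau}\quad\text{and}\quad\pr_I(B^{4s})=S_I .
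\]
\end{lem}

\begin{proof}
Take $I$ and $X$ from Lemma~\ref{l:tree}. The first assertion holds because $2^n\le|S|^\tau$. Let $X^{(a)}$ and $Y^{(a)}$, for $a\in[1..s]$, be copies of $X$ and $Y$, all independent, and put
\[
W:=X^{(1)}Y^{(1)}\cdots X^{(s)}Y^{(s)}\in B^{2s}.
\]
Fix $i\in I$. Let $\fcal_i$ consist of all the $Y^{(a)}$ together with the first $i-1$ coordinates of all the $X^{(a)}$. It determines $W_1,\dots,W_{i-1}$. Given $\fcal_i$, the variables $X^{(a)}_i$ are independent, with laws $\sigma_a$ satisfying $\|\sigma_a\|_\infty\le|S_i|^{-\tau}$. So the conditional law of $W_i$ is $\sigma_1Y^{(1)}_i\cdots\sigma_sY_i^{(s)}$.

The measure $\sigma_a$ is a function of the first $i-1$ coordinates of $X^{(a)}$ alone. We may therefore fix these coordinates and average over the $Y^{(a)}$ first. Lemma~\ref{l:fourier} then gives $\Ent(W_i\mid\fcal_i)\ge\log|S_i|-|S_i|^{-2}$. By the chain rule, and because conditioning does not increase entropy,
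\[
\Ent(W_I)\ge\sum_{i\in I}\Ent(W_i\mid\fcal_i)\ge\log|S_I|-\sum_{k\ge60}k^{-2}>\log\frac{|S_I|}2 .
\]
So $\pr_I(B^{2s})$ contains more than half of $S_I$, and its square is $S_I$.
\end{proof}

\subsection{The remaining factors}
We now find an element that is trivial on $I$ and non-trivial on a good part of the complement. The middle of the proof is the homomorphism test of \cite{BLR}.

\begin{lem}\label{l:kernel}
Let $S$ be a product of pairwise non-isomorphic simple groups $S_1,\dots,S_n$, and let $[1..n]=I\sqcup J$. Suppose that $B\subseteq S$ is symmetric, carries a balanced random element $Y$, and satisfies $\pr_I(B)=S_I$. Then there is $u\in B^4$ with
\[
u_I=1\quad\text{and}\quad\prod_{j\in J,\ u_j\ne1}|S_j|\ge|S_J|^{1/100}.
\]
\end{lem}

\begin{proof}
Choose $\psi:S_I\to B$ with $\psi(x)_I=x$. Let $x$ and $x'$ be uniform in $S_I$, with $x$, $x'$, $Y$ independent, and put
\[
W:=\psi(x')Y,\qquad u:=\psi(W_Ix)^{-1}W\psi(x)\in B^4 .
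\]
Then $W$ is balanced, $W_I$ is uniform, and $u_I=1$. It is enough to prove that $\Prob(u_j\ne1)\ge1/100$ for each $j\in J$, because then the expectation of $\sum_{j\in J,\,u_j\ne1}\log|S_j|$ is at least $\frac1{100}\log|S_J|$.

Fix $j\in J$, and let $\Delta\subseteq S_I\times S_j$ be the graph of $z\mapsto\psi(z)_j$. For $g\in S_I\times S_j$ put $\partial(g):=|g\Delta\setminus\Delta|/|\Delta|$. Then
\[
\partial(gg')\le\partial(g)+\partial(g'),\qquad\partial(g^{-1})=\partial(g),\qquad\partial(1,y)=1\ \text{ for }y\ne1,
\]
and $\Prob(u_j\ne1)=\bbe\,\partial(W_I,W_j)$.

Suppose that this expectation is less than $1/100$. The set $T:=\{g\mid\partial(g)<1/10\}$ is symmetric and contains $1$. By Markov's inequality it contains $(W_I,W_j)$ with probability more than $9/10$. So $T$ projects to more than half of $S_I$, and $T^2$ projects onto $S_I$. Since $\partial<1$ on $T^8$, the projection to $S_I$ is injective on $T^4$. As $T^2\subseteq T^4$, this forces $T^4=T^2$. Thus $T^2$ is a subgroup isomorphic to $S_I$.

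The projection of $T^2$ to $S_j$ contains $W_j$ with probability more than $9/10$. As $W$ is balanced, this projection has index at most $2$, so it is all of $S_j$. Hence $S_j$ is a quotient of $S_I$, which is impossible because $S_j$ is not isomorphic to any $S_i$ with $i\in I$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:product}}
By Lemma~\ref{l:balanced}, we can project $A$ and $\nu$ to a sub-product and assume that $A^{m_1}$ carries a balanced random element, where $m_1=m_1(\eta)$. The projection preserves the hypotheses, and passing to it increases $C$ by at most $2/\eta$.

Put $\tau:=\min(\kappa,\vare\eta/200)$ and apply Lemma~\ref{l:onto} to $A^{m_1}$. We get a set of indices $I$ and an integer $m=m(\eta,\vare)\ge m_1$ such that $B:=A^m$ satisfies
\[
\pr_I(B)=S_I\quad\text{and}\quad|A|\le|S_I||S|^{2\tau}.
\]
Let $J$ be the complement of $I$, and let $u\in B^4$ be given by Lemma~\ref{l:kernel}. The fibers of the map $g\mapsto gug^{-1}$ are left cosets of $\prod_iC_{S_i}(u_i)$, and $C_{S_i}(u_i)$ is a proper subgroup whenever $u_i\ne1$. So each fiber has $\nu$-measure at most $|S_J|^{-\eta/100}$. Since $\nu(A)\ge1/K$, the set $U:=\{gug^{-1}\mid g\in A\}$ has at least $K^{-1}|S_J|^{\eta/100}$ elements.

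The set $U$ lies in $B^6$, and its projection to $S_I$ is trivial, whereas $B$ projects onto $S_I$. Therefore
\[
K^{-1}|S_J|^{\eta/100}|S_I|\le|BU|\le|A^{7m}|\le K^{7m}|S_I||S|^{2\tau}.
\]
This gives $|S_J|\le K^{100(7m+1)/\eta}|S|^\vare$. Since $|A|\ge K^{-m}|B|\ge K^{-m}|S|/|S_J|$, the proposition follows. \qed

\subsection{Proof of Theorem~\ref{t:criterion}}
Let $C$ be given by Proposition~\ref{p:product} for $\eta$ and $\vare:=\kappa/4$. Put $\delta:=\kappa/(4C+4)$ and $\beta:=\beta(\delta)$. Choose $q_0$ so large that Proposition~\ref{p:product} and Lemma~\ref{l:BG} apply, and that $|S_i|\ge|G_i|^{1-\kappa/4}$ for all $i$. The representation $\rho$ is a tensor product of non-trivial irreducible representations of the $G_i$, so $d_\rho\ge|G|^\kappa$ by (F2).

Suppose that $\|\rho(\nu)\|\ge|G|^{-\beta}$, and take $A$, $x$, $j$ from Lemma~\ref{l:BG}. The image $\overline A$ of $A$ in $S:=\prod_iS_i$ is a $|G|^\delta$-approximate subgroup. The image in $S$ of the left translate of $\nu^{(j)}$ by $x^{-1}$ is $\eta$-Diophantine, and it gives $\overline A$ measure at least $|G|^{-\delta}$. By Proposition~\ref{p:product},
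\[
|G|^{1+\delta-\kappa}\ge|A|\ge|\overline A|\ge|G|^{-C\delta}|S|^{1-\kappa/4}\ge|G|^{1-C\delta-\kappa/2}.
\]
So $(C+1)\delta\ge\kappa/2$, contrary to the choice of $\delta$. \qed

\section{Super-approximation: proof of Theorem~\ref{t:main}}

Let $\eta$ be given by Proposition~\ref{p:escape}, and let $\beta$ and $q_0$ be given by Theorem~\ref{t:criterion} for $\Phi$ and $\eta$. Choose $c_0$ so large that Proposition~\ref{p:escape} holds and $p^{c_0}\ge q_0$. Put $\lambda_0:=p^{-\beta}$.

Let $f$ be $c_0$-admissible, and put $G_f:=\prod_{\ell\mid f}G_\ell\supseteq\pi_f(\Gamma)$. We claim that
\begin{equation}\label{e:final}
\|\rho(\mu)\|\le\lambda_0\quad\text{for every non-trivial irreducible representation $\rho$ of $G_f$,}
\end{equation}
where $\Gamma$ acts through $\pi_f$. Non-constant divisors of $f$ are admissible. So we may discard the factors $G_\ell$ on which $\rho$ is trivial, and assume that there are none.

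The degrees of the polynomials $\ell$ are distinct. By (F1), the groups $S_\ell$ have Sylow $p$-subgroups of distinct orders, so their own orders are distinct. Let $\nu$ be the image of $\mu^{(\deg f)}$ in $G_f$. Proposition~\ref{p:escape}, applied to every non-constant divisor of $f$, says that the image of $\nu$ in $\prod_{\ell\mid f}S_\ell$ is $\eta$-Diophantine. Since $\rho(\mu)$ is self-adjoint and $|G_f|\ge p^{\deg f}$, Theorem~\ref{t:criterion} gives
\[
\|\rho(\mu)\|^{\deg f}=\|\rho(\nu)\|\le|G_f|^{-\beta}\le p^{-\beta\deg f}.
\]
This proves \eqref{e:final}.

By \eqref{e:final}, the only $\Gamma$-invariant functions on $G_f$ are the constants. Hence $\pi_f(\Gamma)=G_f$, and \eqref{e:final} is the assertion of Theorem~\ref{t:main} for finite sequences $(\ell_i)$. For an infinite sequence, the functions that depend on finitely many coordinates are dense in $L^2(\overline\Gamma)$, so the same bound holds. \qed

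\end{document}
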